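\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Reidemeister moves and certificates for alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that any diagram of size $n$ of an alternating link can be turned into a reduced alternating diagram by at most $C^n$ Reidemeister moves, where $C$ does not depend on the link. We also show that the problem of deciding whether a diagram represents an alternating link lies in NP. Both results use Howie's construction of a projection sphere from two spanning surfaces, which we carry out with control on the size of the sphere.
\end{abstract}

\renewcommand{\thesubsection}{\arabic{subsection}}

\subsection{Introduction}\label{intro}

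Let $D$ be a planar diagram of a link $L\subset S^3$. The size of $D$ is its number of crossings plus its number of components. We call $L$ alternating if it has an alternating diagram, and we count the unlinks as alternating.

Alternating links are easy to compare once alternating diagrams for them are known. Reduced alternating diagrams of a prime link differ by flypes~\cite{MT}, and Haider and Tsvietkova~\cite{HT} test equivalence of alternating diagrams in polynomial time. We consider how hard it is to get to such a diagram from an arbitrary one.

The first question is how many Reidemeister moves are needed. For the unknot, Hass and Lagarias~\cite{HL} gave an exponential bound and Lackenby~\cite{Lac15} a polynomial one. Lackenby~\cite{Lac26} has since found a polynomial bound for each link type, but the polynomial depends on the link, and he asks whether a single polynomial works for all links. To our knowledge, the best bound which applies uniformly to all alternating links is the general one of Coward and Lackenby~\cite{CL}. For diagrams with $n$ crossings this is a tower of exponentials whose height is exponential in $n$. We replace the tower by a single exponential.

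\newtheorem*{thmR}{Theorem~\ref{reid}}
\begin{thmR}
There is a constant $C$ such that any diagram of size $n$ of an alternating link can be transformed into a reduced alternating diagram by at most $C^n$ Reidemeister moves.
\end{thmR}

A bound of the same form follows for the number of moves between any two diagrams of a prime alternating link. The bound is not polynomial, so Lackenby's question remains open even for alternating links.

The second question is whether being alternating has a short proof. Howie~\cite{How} gave an algorithm to recognise prime alternating knots, and Juh\'asz and Lackenby, in an appendix to~\cite{Gre}, gave an algorithm with running time $\exp(O(n^2))$. Recognition is known to be in NP for the unknot~\cite{HLP}, for torus knots~\cite{BS}, and for each fixed link type~\cite{Lac26}. We add the class of all alternating links to this list.

\newtheorem*{thmN}{Theorem~\ref{np}}
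\begin{thmN}
The problem of deciding whether a link diagram represents an alternating link lies in NP.
\end{thmN}

Howie~\cite{How} and Greene~\cite{Gre} characterised alternating links by the existence of two spanning surfaces. In Howie's form, the surfaces satisfy
\[\chi(\Sigma)+\chi(\Sigma')+\frac{1}{2}i(\partial\Sigma,\partial\Sigma')=2,\tag{$\star$}\]
and his proof assembles them into a sphere on which the link has an alternating diagram. Our plan is to use this sphere in the way that Hass and Lagarias use a spanning disk for the unknot. We build it inside a triangulation coming from $D$, out of exponentially many triangles, and then slide the link along it until the link lies over one flat triangle.

In Section~\ref{pairs}, we recall Howie's construction and modify it so that it does not increase the size of the surfaces. In Section~\ref{normal}, we find a small normal pair of surfaces satisfying $(\star)$. In Section~\ref{cert}, we prove Theorem~\ref{np}. In Section~\ref{moves}, we collect some estimates for polygonal isotopies, and in Section~\ref{bound}, we prove Theorem~\ref{reid}. All polynomial bounds and implied constants are independent of the link.

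\subsection{Pairs of Spanning Surfaces}\label{pairs}

Let $L$ have components $L_1,\ldots,L_m$, and let $X$ be its exterior, with boundary tori $C_1,\ldots,C_m$. On $C_j$ choose a meridian $\mu_j$ and any longitude $\lambda_j$, oriented to form a positive basis for the boundary orientation. A spanning surface is a compact properly embedded surface $\Sigma\subset X$, without closed components, whose boundary consists of one curve of class $\lambda_j+p_j\mu_j$ on each $C_j$. The integers $p_j$ are its slopes.

If $\Sigma'$ is another spanning surface, with slopes $p'_j$, then $d_j=p_j-p'_j$ does not depend on our choices. We call the pair coherent if every $d_j$ is positive. In that case the geometric intersection number of the boundaries is $i(\partial\Sigma,\partial\Sigma')=\sum_j d_j$.

A coherent pair can be isotoped into good position. By this we mean that the surfaces are transverse, that their boundaries meet in exactly $d_j$ points of $C_j$, and that they have been extended by annuli to surfaces $\overline{\Sigma}$, $\overline{\Sigma}'$ with boundary $L$. The annuli are required to meet only in $L$ and in disjoint radial arcs, one from each point of $\partial\Sigma\cap\partial\Sigma'$. Then $\overline{\Sigma}\cap\overline{\Sigma}'$ consists of $L$, of $\frac12 i(\partial\Sigma,\partial\Sigma')$ double arcs, and of some double loops. Cutting $\overline{\Sigma}$ and $\overline{\Sigma}'$ along the double arcs divides them into regions.

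The checkerboard surfaces of a connected alternating diagram with $c>0$ crossings, taken in the appropriate order, are a coherent pair with $i(\partial\Sigma,\partial\Sigma')=2c$, and they satisfy $(\star)$. They have one double arc at each crossing and no double loops. The next lemma is essentially contained in~\cite[Sections 2 and 3]{How}.

\begin{lemma}\label{sphere}
Let $\Sigma$, $\Sigma'$ be a coherent pair of connected spanning surfaces in good position. Then the left side of $(\star)$ is at most $2$. If $(\star)$ holds, then every region is a disk. If in addition there are no double loops, then $\overline{\Sigma}$ and $\overline{\Sigma}'$ are the checkerboard surfaces of an alternating diagram of $L$, on some sphere in $S^3$, with one crossing for each double arc.
\end{lemma}

\begin{proof}
Let $c$ be the number of double arcs. All points of $\partial\Sigma\cap\partial\Sigma'$ have the same sign, so every double arc is standard in the sense of~\cite{How}. That is, shrinking it to a point turns a neighbourhood of it in $\overline{\Sigma}\cup\overline{\Sigma}'$ into a disk made of four sectors. Shrink all the double arcs and glue the regions together along $L$, ignoring the double loops. We obtain a closed connected surface $P$, in which $L$ becomes a graph $\Gamma$ with $c$ vertices and $2c$ edges. Therefore
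\[\chi(P)=c-2c+(\chi(\Sigma)+c)+(\chi(\Sigma')+c)=\chi(\Sigma)+\chi(\Sigma')+c,\]
and this is at most $2$.

Suppose that $(\star)$ holds, so that $P$ is a sphere. If a region of $\overline{\Sigma}$ is not a disk, then it contains a curve which separates $P$ and has part of $\Gamma$ on each side. But the image of $\overline{\Sigma}'$ in $P$ is connected, contains $\Gamma$, and misses this curve. The same argument applies to the regions of $\overline{\Sigma}'$.

If there are no double loops, then $P$ is embedded in $S^3$, and restoring the double arcs puts a crossing at each vertex of $\Gamma$. The diagram is alternating, since two consecutive over-crossings would give a bigon between $\partial\Sigma$ and $\partial\Sigma'$.
\end{proof}

Howie removes the double loops by repeated surgery along disks. Each surgery duplicates a disk, and we will have exponentially many loops. We therefore remove them all at once, using each piece of surface at most once.

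\begin{lemma}\label{loops}
Let $\Sigma$, $\Sigma'$ be a coherent pair of connected spanning surfaces in good position which satisfies $(\star)$. Then there is another such pair with the same double arcs and no double loops. If the original extended surfaces are subcomplexes of a triangulation, then the new ones are subcomplexes of its second derived subdivision.
\end{lemma}

\begin{proof}
By Lemma~\ref{sphere}, each double loop $\ell$ lies in a disk region of each surface. So in each surface it has an inner side, on which it bounds a subdisk of the region, and an outer side. Let $V$ be a second derived neighbourhood of $\ell$. The four sheets at $\ell$ cut $\partial V$ into four annuli. Two opposite ones join the inner side in one surface to the outer side in the other. For every $\ell$, replace the part of the surfaces in $V$ by these two annuli. The result is embedded away from $L$ and the double arcs.

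The loops cut the regions into planar pieces. Call a piece a root if it contains the boundary of a region. Every other piece lies on the inner side of exactly one of its boundary loops, and we call the piece to which it is now attached along that loop its parent. Roots have no parent and all other pieces have one. Hence the pieces descended from a given root form a finite tree, and their union is a disk. Replace each region by this disk, and discard the pieces which descend from no root. The new surfaces are homeomorphic to the old ones and agree with them near $L$ and the double arcs.
\end{proof}

In particular, a link which has a coherent pair of connected spanning surfaces satisfying $(\star)$ is alternating.

\subsection{Small Normal Surfaces}\label{normal}

Let $D$ be a diagram of $L$ of size $n$. In polynomial time we can construct a convex polytope $B\subset\mathbb{R}^3$ with a linear triangulation by $O(n)$ tetrahedra, such that $L$ is a subcomplex in the interior of $B$ whose vertical projection is $D$~\cite{HLP,HL}. After a barycentric subdivision, $L$ is a full subcomplex. Cone $\partial B$ to a vertex $\infty$ to obtain a triangulation of $S^3$.

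Let $g$ be the function which is linear on simplices, is $0$ at the vertices of $L$, and is $1$ at all other vertices. Put $N_s=g^{-1}[0,s]$ and $X=g^{-1}[\frac12,1]$. Then $X$ is a union of convex cells, and barycentric subdivision gives a triangulation of $X$ with $t=O(n)$ tetrahedra. We take $\mu_j$ and $\lambda_j$ to be simple closed edge paths in $C_j$. These can also be found in polynomial time.

The weight of a surface is its number of intersections with the edges of $X$, and its boundary weight counts only the edges in $\partial X$. Its complexity is the pair (boundary weight, weight), ordered lexicographically. A fold is an arc of intersection with a $2$-simplex which has both ends on the same edge. A surface $S$ is $\pi_1$-essential if $\pi_1(S)\rightarrow\pi_1(X)$ is injective and no essential arc of $S$ is homotopic into $\partial X$ relative to its endpoints. We use the following standard facts, for which see~\cite{JO,Mat}.

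\begin{enumerate}
\item Suppose that $X$ is irreducible with incompressible boundary. Then a $\pi_1$-essential spanning surface can be isotoped to a normal surface without increasing its complexity, and if it has a fold then the complexity decreases.
\item The sum $A+A'$ of compatible normal surfaces is obtained by a regular exchange along each curve of $A\cap A'$. Weight and Euler characteristic are additive. If instead one of the exchanges is made in the other way, then the result has the same intersection with the edges and has a fold.
\item Every normal surface is a sum of fundamental surfaces. These are connected, and their coordinates are at most $t2^{7t+2}$ \cite[Lemma 6.1]{HLP}.
\end{enumerate}

For the rest of this section $L$ is non-trivial and non-split, so the first fact applies and $\pi_2(X)=0$. The next lemma is a version of the disk-swapping argument of Jaco and Oertel~\cite{JO}. We include a proof because our surfaces may be one-sided and we minimise the boundary weight first.

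\begin{lemma}\label{nosphere}
Let $S$ be a connected $\pi_1$-essential normal spanning surface. Suppose that $S$ has least complexity among $\pi_1$-essential spanning surfaces with its slopes and homeomorphism type. Then $S$ is not of the form $A+Q$ with $Q$ a normal sphere.
\end{lemma}

\begin{proof}
Suppose that it is, and let $A\cap Q$ consist of $k$ curves. They are two-sided in $Q$, and hence also in $A$ since $X$ is orientable. Each leaves two trace curves on $S$. These are null-homotopic in $X$, so each bounds a unique disk in $S$.

The trace curves cut $S$ into patches. One patch contains $\partial S$. Every other patch lies on the disk side of exactly one of its boundary curves. There are $k+1$ patches which come from $Q$, and none of them contains $\partial S$. So for some curve $\gamma\subset A\cap Q$, the disks $E_1$ and $E_2$ bounded by the two trace curves of $\gamma$ both begin on the side coming from $Q$.

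Change the exchange along $\gamma$ to the irregular one. This attaches $E_2$ along the former boundary of $E_1$, and creates a fold. If $E_1$ and $E_2$ are disjoint, then the new surface $S^*$ is $S$ with these two disks interchanged. It has the same complexity as $S$ and has a fold.

Otherwise the disks are nested, say $E_2\subset E_1$. The result is then the union of $S^*=(S\setminus E_1)\cup E_2$ and a closed surface made from $E_1\setminus E_2$. If the closed surface meets an edge, then $S^*$ has smaller complexity than $S$. If it does not, then the fold lies in $S^*$.

In all cases $S^*$ is obtained from $S$ by replacing disks with disks. Since $\pi_2(X)=0$, it is homotopic to $S$ relative to the boundary, so it is $\pi_1$-essential. This contradicts the choice of $S$.
\end{proof}

The algorithms in~\cite{How,Gre} rest on the fact that suitable checkerboard surfaces are small normal surfaces. We need the following form of this fact, which allows composite links and also controls the boundary.

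\begin{theorem}\label{small}
Let $L$ be a non-trivial non-split alternating link with crossing number $c$, given by a diagram of size $n$. Then $X$ contains a coherent pair of connected normal spanning surfaces $\Sigma$, $\Sigma'$ which satisfy $(\star)$, with $i(\partial\Sigma,\partial\Sigma')=2c$. Their weights are at most $2^{O(n)}$, and their slopes and boundary weights are bounded by a polynomial in $n$.
\end{theorem}

\begin{proof}
A reduced alternating diagram of $L$ has $c\leq n$ crossings~\cite{Kau87,Mur,Thi}. Its checkerboard surfaces $\Sigma_0$ and $\Sigma'_0$ are $\pi_1$-essential~\cite{Aum,Oza}. Reading from this diagram, the linking number of $L_j$ with the curve $\partial\Sigma_0\cap C_j$ is $O(c)$. The linking number of $L_j$ with $\lambda_j$ is $O(n^2)$, since both are polygons with $O(n)$ edges. So the slopes of $\Sigma_0$ are polynomially bounded. A curve of class $\lambda_j+p_j\mu_j$ can be made from a push-off of $\lambda_j$ and $|p_j|$ push-offs of $\mu_j$, so $\partial\Sigma_0$ is isotopic to a system of curves of polynomial weight.

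Let $S$ have least complexity among $\pi_1$-essential spanning surfaces with the slopes and homeomorphism type of $\Sigma_0$. We may take $S$ to be normal, and its boundary weight is polynomially bounded. Write $S$ as a sum of fundamental surfaces. The number of summands with boundary is at most the boundary weight of $S$. So their sum $A$ has weight at most $2^{O(n)}$, and $\partial A=\partial S$.

No summand of $S$ is a sphere, by Lemma~\ref{nosphere}, and $X$ contains no projective plane. Hence every closed summand has $\chi\leq0$. This applies both to the closed fundamental summands and to the closed components of $A$. Discarding the latter from $A$ leaves a normal spanning surface $\Sigma$ with $\chi(\Sigma)\geq\chi(\Sigma_0)$.

We claim that $\Sigma$ is connected. If not, join its components by tubes, using as few as possible. The belt circle of a tube is a non-zero class in the kernel of the Gordon--Litherland form~\cite{GL}, so $L$ has determinant zero. This is impossible for a non-split alternating link~\cite{Cro}.

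Construct $\Sigma'$ from $\Sigma'_0$ in the same way. The slopes are unchanged and the Euler characteristics have not decreased, so the left side of $(\star)$ is at least $2$. By Lemma~\ref{sphere}, it equals $2$.
\end{proof}

\subsection{The Certificate}\label{cert}

We use two theorems of Lackenby~\cite{Lac15}. Any diagram of the unknot can be made trivial, and any diagram of a split link can be made disconnected, by polynomially many Reidemeister moves. We also use Menasco's theorem~\cite{Men} that an alternating diagram of a split link is disconnected. It implies that a split union is alternating if and only if both of its parts are.

\begin{theorem}\label{np}
The problem of deciding whether a link diagram represents an alternating link lies in NP.
\end{theorem}

\begin{proof}
A certificate for a diagram $D$ is one of the following.
\begin{enumerate}
\item A sequence of Reidemeister moves from $D$ to the trivial diagram of the unknot.
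\item A sequence of Reidemeister moves from $D$ to a disconnected diagram, together with a division of this diagram into two disjoint non-empty parts. This partitions the components of $L$, and we also require certificates for the two corresponding subdiagrams of $D$.
\item The coordinates, in binary, of two normal surfaces in $X$, whose boundary weights obey the polynomial bound of Theorem~\ref{small}.
\end{enumerate}

In the third case, the verifier builds the triangulation of $X$ and checks the matching equations and quadrilateral conditions. It constructs the boundary curves explicitly, and checks that each surface has one curve of class $\lambda_j+p_j\mu_j$ on each $C_j$ and that the pair is coherent. It checks that both surfaces are connected, which can be done in polynomial time from their coordinates by the algorithm of Agol, Hass and Thurston~\cite{AHT}. Finally it computes the Euler characteristics, which are linear in the coordinates, and checks $(\star)$.

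If a certificate is accepted, then $L$ is alternating, by Lemmas~\ref{sphere} and~\ref{loops} and induction on the number of components. Conversely, suppose that $L$ is alternating. Then one of the three cases is available with polynomial size, by Lackenby's theorems or by Theorem~\ref{small}. The recursion in the second case involves at most $2m-1$ subdiagrams of $D$, so the whole certificate has polynomial size.
\end{proof}

Koenig and Tsvietkova~\cite{KT} showed that it is NP-hard to decide whether a link has an alternating sublink with a given number of components. Guessing the sublink and applying Theorem~\ref{np} shows that this problem is NP-complete.

\subsection{Polygonal Moves}\label{moves}

A polygonal graph is a graph with vertices of valence two or three which is embedded in $\mathbb{R}^3$ as a union of straight segments. We reserve the word edge for a component of the complement of the trivalent vertices. An elementary move inserts or deletes a vertex in a straight segment, or slides a vertex along a straight line with its incident segments following it. The graph must remain embedded throughout.

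Elementary moves change the projection by Reidemeister moves. For graphs these include passing a strand over or under a trivalent vertex, and twisting two of the edges at such a vertex~\cite{Kau89}. After a small perturbation, each Reidemeister move comes from a coincidence in the projection which involves at most three segments, one of them moving. During one slide each such set of segments is responsible for a bounded number of moves. So $k$ elementary moves on a graph with $M$ segments give $O(k(M+k)^2)$ Reidemeister moves, as for links in~\cite{HL}.

Triangulated disks are shellable. Hence an arc of the graph can be pushed across an embedded polyhedral disk with $M$ triangles, which otherwise misses the graph, by $O(M)$ elementary moves. The same holds for pushing a closed component across an annulus, which we divide into two disks.

\begin{lemma}\label{annulus}
Let $\gamma$ and $\gamma'$ be isotopic essential polygonal simple closed curves on a triangulated torus $T$, and let $M$ be the total number of triangles and segments. Then $\gamma\times\{0\}$ and $\gamma'\times\{1\}$ cobound an embedded polyhedral annulus in $T\times[0,1]$, whose number of triangles is polynomial in $M$.
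\end{lemma}

\begin{proof}
We may assume that the curves are transverse, so that they meet in $O(M^2)$ points. While they meet there is an innermost bigon between them. Push $\gamma$ across it to run parallel to $\gamma'$. This removes two intersections and adds $O(M)$ segments to $\gamma$. When the curves are disjoint they cobound an annulus in $T$. Place the successive bigons and this last annulus at increasing heights, and connect them by vertical annuli.
\end{proof}

A ribbon on a polygonal graph $G$ is a compact surface $R$ which is a regular neighbourhood of $G$ in a surface. Fix a regular projection of $G$. Since the valences are at most three, $R$ is isotopic relative to $G$ to the blackboard ribbon with some number $t_e\in\mathbb{Z}$ of half twists in each edge $e$. These numbers are determined by $R$, because they are the twist coordinates of $\partial R$ on $\partial N(G)$ with respect to the meridians of the edges. Doubling the diagram of $G$ and inserting the half twists gives a diagram of the link $\partial R$, which we call its standard diagram. Moving a half twist along an edge costs a bounded number of Reidemeister moves for each crossing passed.

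\begin{lemma}\label{ribbon}
Let $R$ be a ribbon on a polygonal graph $G$ with at most $M$ segments, and suppose that $\sum|t_e|\leq M$. Suppose that $k$ elementary moves take $G$ to $G'$, and that an ambient isotopy following these moves takes $R$ to $R'$. Then the number of Reidemeister moves needed to pass between the standard diagrams of $\partial R$ and $\partial R'$ is polynomial in $M+k$.
\end{lemma}

\begin{proof}
The diagram of $G$ changes by polynomially many Reidemeister moves. Before each one, slide the half twists out of the disk in which it takes place. Moves of types II and III, and passing a strand across a vertex, do not change the numbers $t_e$. A move of type I changes one of them by $2$. A twist at a vertex is realised by turning over the disk of the ribbon at that vertex, which puts one half twist into each incident edge. In every case the ribbon follows the graph by a bounded number of local Reidemeister moves on its boundary, after which we cancel half twists of opposite signs. Thus $\sum|t_e|$ remains polynomially bounded, and so does the total number of moves.
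\end{proof}

\begin{lemma}\label{shrink}
Let $F\subset\mathbb{R}^3$ be a polyhedral sphere with $M$ triangles. Let $G\subset F$ be a connected polygonal graph with at most $M$ segments, whose trivalent vertices lie in the interiors of triangles. Then $G$ can be moved within $F$ into a single triangle, by a number of elementary moves which is polynomial in $M$.
\end{lemma}

\begin{proof}
After pushing $G$ across some small disks, we may assume that it is transverse to the $1$-skeleton of $F$. Choose a spanning tree of $G$ whose vertices are the trivalent vertices, and choose a root. If $G$ is a circle, take any generic point as the root. Let $\Delta$ be a small convex disk about the root, inside one triangle.

Work outwards from the root. Slide each trivalent vertex along the edge towards its parent until it enters $\Delta$, dragging its other two edges behind it, one on each side. This takes a bounded number of elementary moves for each segment passed. The path travelled is parallel to the original path in the tree from that vertex to the root. So each edge of $G$ is lengthened by at most two paths of polynomial length.

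Now $G\setminus\Delta$ is a collection of disjoint arcs in the disk $F\setminus\Delta$. An outermost arc cuts off a polyhedral disk of polynomial size. Push the arc across this disk into a thin collar of $\Delta$, and repeat with the remaining arcs, nesting them in the collar. We can choose the collar to lie in the same triangle as $\Delta$.
\end{proof}

\subsection{The Reidemeister Bound}\label{bound}

We first combine the results of Sections~\ref{pairs} and~\ref{normal} to obtain polyhedral checkerboard surfaces for the link as it sits in $B$.

\begin{lemma}\label{poly}
Let $L\subset B$ be a non-trivial non-split alternating link, constructed from a diagram of size $n$ as in Section~\ref{normal}. Then $L$ bounds the checkerboard surfaces $\overline{\Sigma}$, $\overline{\Sigma}'$ of a reduced alternating diagram on some sphere in $S^3$, such that both are subcomplexes of a linear triangulation of a cube in $\mathbb{R}^3$ with $2^{O(n)}$ tetrahedra. They lie in the interior of the cube.
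\end{lemma}

\begin{proof}
Take $\Sigma$ and $\Sigma'$ from Theorem~\ref{small}. A normal surface can be realised by a number of flat triangles which is linear in its weight~\cite{HL}. Since $\infty$ is a vertex, we may keep both surfaces outside a fixed neighbourhood of it. The complement of this neighbourhood can be identified with a larger copy of $B$, by a PL homeomorphism which has $O(n)$ linear pieces and is the identity on $B$. So we may regard $\Sigma$ and $\Sigma'$ as polyhedral surfaces in $\mathbb{R}^3$ with $2^{O(n)}$ triangles.

Next we extend them to $L$. Over the interior of an edge of $L$, the tube $N_{1/4}$ is foliated by polyhedral meridian disks, each of which is a cone from a point of that edge. Cut along one such disk for each edge, and along $d_j$ further disks on the component $L_j$. Each resulting block is a cone over its boundary from a point of $L$, and it meets $\partial N_{1/4}$ in an annulus.

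On the $j$th torus of $\partial N_{1/4}$, take two disjoint parallel polygonal curves of slope $p'_j$ which cross each of these annuli once. Add a Dehn twist to one of them in each of $d_j$ different annuli. This gives curves of slopes $p_j$ and $p'_j$, with polynomially many segments, which meet in $d_j$ points lying in different blocks. Join these curves to $L$ by coning in the meridian disks and then in the blocks. The two resulting annuli meet only in $L_j$ and in $d_j$ disjoint radial segments.

The collar between $\partial N_{1/4}$ and $\partial X$ is a union of convex cells, each of which is combinatorially a product with an interval. It is therefore PL homeomorphic to $\partial X\times[0,1]$ by a map with $O(n)$ linear pieces. Use Lemma~\ref{annulus} to join our curves to $\partial\Sigma$ and $\partial\Sigma'$ across the collar, and perturb the surfaces outside $N_{1/4}$ to be transverse. Regarding $N_{1/4}$ as the neighbourhood of $L$, we now have a pair in good position with $2^{O(n)}$ triangles.

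Cut a large cube by the plane of each triangle, and by a further plane through each side of each triangle. The number of convex cells is polynomial in the number of triangles. Barycentric subdivision gives a linear triangulation with $2^{O(n)}$ tetrahedra in which both surfaces are subcomplexes. Now apply Lemma~\ref{loops} and then Lemma~\ref{sphere}. The resulting alternating diagram has $c$ crossings, where $c$ is the crossing number of $L$, so it is reduced.
\end{proof}

\begin{theorem}\label{reid}
There is a constant $C$ such that any diagram of size $n$ of an alternating link can be transformed into a reduced alternating diagram by at most $C^n$ Reidemeister moves.
\end{theorem}

\begin{proof}
Let $D$ be the given diagram of $L$. Suppose first that $L$ is split. By~\cite{Lac15}, polynomially many moves make $D$ disconnected, and polynomially many more place the two parts side by side. Deleting the components of one part from this sequence gives a sequence of moves for the other part. Running these two sequences backwards, we reach two subdiagrams of $D$ lying side by side. We repeat this until each subdiagram represents a non-split link. These links are alternating, and the unknots among them are dealt with by~\cite{Lac15}. So we may assume that $L$ is non-trivial and non-split.

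Let $Y=\overline{\Sigma}\cup\overline{\Sigma}'$ be given by Lemma~\ref{poly}, and subdivide once more so that $Y$ is a full subcomplex. Let $M=2^{O(n)}$ be the number of tetrahedra. It is enough to find a sequence of moves whose length is polynomial in $M$. We perturb the direction of projection slightly so that it is generic, which does not change $D$.

Let $h$ be the function which is linear on simplices, is $0$ at the vertices of $Y$, and is $1$ at all other vertices. The complement of $Y$ in $S^3$ consists of two open balls, one on each side of the projection sphere. The level set $h^{-1}(\frac12)$ is the boundary of a regular neighbourhood of $Y$, so it consists of one polyhedral sphere in each ball. Call one ball the upper ball, and let $F$ be the sphere in it. Each point $z\in F$ lies in a simplex which is the join of a face in $Y$ and a face missing $Y$, and hence on a unique join segment. Let $r(z)\in Y$ be the end of this segment.

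For each double arc $\alpha$, let $x_\alpha$ be its endpoint on the over-strand, as seen from the upper ball. A small sphere about $x_\alpha$ meets $Y$ in two arcs which have the same ends and cross once. They cut the sphere into two bigons and a quadrilateral, and the quadrilateral is the part in the upper ball.

Each region of $\overline{\Sigma}$ is a disk, and it meets at least two double arcs because the diagram is reduced. In each region choose a polygonal tree of valence at most three, with one leaf at $x_\alpha$ for each double arc $\alpha$ on its boundary. Apart from its leaves, take the tree to lie in the interior of the region and in general position with respect to the triangulation. By following the dual graph of the triangulation we can do this with polynomially many segments. The union of the trees is a connected polygonal graph $G$. Pushing $G$ slightly into $\overline{\Sigma}$ at each $x_\alpha$ gives a spine $G_0$ in the interior of $\overline{\Sigma}$, which we also take to be in general position.

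Let $R$ be a thin neighbourhood of $G_0$ in $\overline{\Sigma}$. The closure of $\overline{\Sigma}\setminus R$ is a union of annuli, and pushing across them takes $L$ to $\partial R$ by polynomially many elementary moves. The projection of $\partial R$ is the doubled diagram of $G_0$, with one half twist wherever $G_0$ crosses an edge along which the projection of $\overline{\Sigma}$ folds back. So polynomially many Reidemeister moves take $D$ to the standard diagram of $\partial R$, and $\sum|t_e|$ is polynomially bounded. By Lemma~\ref{ribbon}, from now on we need only count elementary moves on the graph.

First move $G_0$ back to $G$ across small disks in $\overline{\Sigma}$. Next we lift $G$ to a graph $G^+\subset F$. A segment of $G$ inside a triangle of $Y$ has a unique lift under $r$, and the join segments between it and its lift fill out a flat trapezium. Where $G$ crosses an edge of $Y$ at a point $x$, the lifts of the two segments are connected by the path $r^{-1}(x)$. At $x_\alpha$ they are connected by a path in $r^{-1}(x_\alpha)$, which is a disk corresponding to the quadrilateral above. The join segments over such a connecting path fill out a cone.

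These trapezia and cones form an embedded polyhedral copy of $G\times[0,1]$ between $G$ and $G^+$, of polynomial size. Slide each trivalent vertex along its join segment, and then push each edge across what remains of its strip. This takes $G$ to $G^+$ by polynomially many elementary moves. Finally, use Lemma~\ref{shrink} to move $G^+$ within $F$ into a single triangle.

It remains to identify the resulting standard diagram. Up to a homeomorphism of $S^3$, the complex $Y$ is the usual checkerboard complex of an alternating diagram, and $F$ is a parallel copy of the projection sphere lying above it. In this model $\overline{\Sigma}$ consists of flat disks joined by half-twisted bands, and passing from $G_0$ to $G^+$ lifts its spine to $F$. So the ribbon carried to $G^+$ is isotopic, relative to $G^+$, to one which lies in $F$ except for one half twist at each crossing. All these half twists have the same handedness, because the diagram is alternating.

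The moves of Lemma~\ref{shrink} take place in $F$, so they are followed by an ambient isotopy which preserves $F$, and this description of the ribbon persists. At the end the graph lies in a flat triangle. Its projection has no crossings, and its blackboard ribbon lies in $F$. Hence the standard diagram is the boundary of a planar ribbon with $c$ half twists, all of the same handedness. This is an alternating diagram of $L$ with $c$ crossings, and it is reduced since $c$ is the crossing number.
\end{proof}

\begin{corollary}\label{two}
There is a constant $C'$ such that any two diagrams of size at most $n$ of the same prime non-split alternating link are related by at most $(C')^n$ Reidemeister moves.
\end{corollary}

\begin{proof}
By Theorem~\ref{reid}, we may replace both by reduced alternating diagrams, which have $c\leq n$ crossings. By the theorem of Menasco and Thistlethwaite~\cite{MT}, these are related by flypes, isotopies of the projection sphere, and turning the diagram over. Each such step can be realised by a number of Reidemeister moves which is polynomial in $c$. There are only $2^{O(c)}$ connected diagrams with $c$ crossings on the sphere, by Tutte's count of planar maps~\cite{Tut}. A shortest sequence of steps repeats none of them, so it has length $2^{O(c)}$.
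\end{proof}

The only exponential quantity in the proof of Theorem~\ref{reid} is the weight of the two surfaces in Theorem~\ref{small}. Every later step is polynomial in that weight. Lackenby's bound for the unknot comes from using Reidemeister moves to reduce the weight of a spanning disk, and the same reduction for a pair satisfying $(\star)$ would answer his question for alternating links.

\end{document}
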